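\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\SD}{\mathcal{S}_{D}}
\newcommand{\SDn}{\mathcal{S}_{D_n}}
\newcommand{\GD}{\Gamma_{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\triangleleft$}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[lem]{Example}

\title[Components and equations of the separating variety]{Components and equations of the separating variety for actions of the additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

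\begin{document}

\begin{abstract}
The separating variety of a group action consists of the pairs of points on which all invariants agree. For the additive group in characteristic zero, its irreducible components were found by Dufresne and Kohls for the indecomposable representations $V_n$, and by Dufresne and Kraft for all representations. We find them for every smooth affine variety on which the action extends to $\SL_2$. We also show that the analytic branches of the separating variety force it to have many equations, even when it is irreducible. For $V_n$, the least number of equations is exactly $\lfloor(3n-1)/2\rfloor$. The least size of a separating set is this number or one more, and it is this number for $n\le6$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $X$ is an irreducible affine variety over $\kk$. A non-trivial action of the additive group $\Ga$ on $X$ is given by a nonzero locally nilpotent derivation $D$ of $\kk[X]$, through the formula $f(t*x)=(\exp(tD)f)(x)$. Its ring of invariants is the kernel $\kk[X]^D$. The \emph{separating variety}
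\[
\SD:=\{(x,y)\in X\times X\mid f(x)=f(y)\text{ for all }f\in\kk[X]^D\}
\]
contains the \emph{graph} $\GD:=\{(x,t*x)\mid x\in X,\ t\in\Ga\}$. Write $\delta(f):=f\otimes1-1\otimes f$. A set $E$ of invariants is a \emph{separating set} if the zero set of $\delta(E)$ is $\SD$ (see \cite[Definition 2.3.8]{DeKe} and \cite{Ke}). We denote by $\sep(D)$ the least size of a separating set. The \emph{arithmetic rank} $\ara(\SD)$ is the least number of regular functions on $X\times X$ with common zero set $\SD$. Thus
\[
\ara(\SD)\le\sep(D).
\]

The first examples to consider are the \emph{basic actions}: the indecomposable representations $V_n$ of dimension $n+1$, with derivation $D_n$. Dufresne and Kohls proved that $\SDn$ is the closure of the graph, unless $n\ge6$ and $n\equiv2\pmod4$, when it has one further component \cite[Theorem 3.2]{DKo}. In the latter case they deduced that no separating algebra is a polynomial ring, that is, $\sep(D_n)\ge n+1$. Dufresne and Kraft extended the decomposition to all representations of $\Ga$, where there are again at most two components \cite[Theorem 7.5]{DKr}. They also showed that a factorial separating algebra of a representation is the whole ring of invariants \cite[Section 4]{DKr}, which gives $\sep(D_n)\ge n+1$ for all $n\ge3$. In the other direction, a general projection argument gives $\sep(D_n)\le2n+1$ (see \cite[Proposition 5.1.1]{Du}), and Elmer and Kohls constructed an explicit separating set with about $3n^2/8$ elements \cite{EK}. We know of no earlier bounds better than $n+1$ and $2n+1$.

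Our aim is to carry the decomposition beyond representations, and to find out how many equations and invariants are really needed.

In Section \ref{sec:branches}, we prove a lower bound on $\ara(\SD)$ for $\Ga$-actions on normal varieties (Theorem \ref{thm:lower}). It rests on Grothendieck's connectedness theorem, which Dufresne and Jeffries \cite{DJ} and Elmer \cite{El} have applied to the irreducible components of other separating varieties. We apply it to the analytic branches at a suitable point of the diagonal, and so obtain information also when $\SD$ is irreducible.

In Section \ref{sec:sl2}, we determine the irreducible components of $\SD$ for every smooth affine $\SL_2$-variety (Theorem \ref{thm:components}). This contains the two decomposition theorems quoted above, and shows that the number of components is unbounded. We also obtain a lower bound on $\ara(\SD)$ for every representation (Corollary \ref{cor:reps}).

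In Section \ref{sec:basic}, we return to the basic actions and show that
\[
\ara(\SDn)=\left\lfloor\frac{3n-1}{2}\right\rfloor\le\sep(D_n)\le\left\lfloor\frac{3n+1}{2}\right\rfloor
\]
for all $n\ge1$ (Theorem \ref{thm:main}). For $n\le6$, the number $\sep(D_n)$ takes the smaller value. For $n\ge7$, we have not been able to decide which of the two values it takes.

The equations and invariants behind the upper bounds are constructed in Section \ref{sec:proof}. They are built from the invariants of Elmer and Kohls by summing along diagonals, a device known as the ``triangle trick'' (see \cite[Section 5.2]{Du} and \cite[Section 5]{DJ}).

\section{Branches of the separating variety}\label{sec:branches}

We start with arbitrary non-trivial actions. The \emph{plinth ideal} $\pl(D):=D(\kk[X])\cap\kk[X]^D$ is a nonzero ideal of $\kk[X]^D$. Let $P_D\subsetneq X$ be its zero set, and define $\phi\colon\Ga\times X\to X\times X$ by $\phi(t,x)=(x,t*x)$.

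\begin{lem}\label{lem:slice}
If $f=Ds$ is a nonzero element of $\pl(D)$, then $\phi$ induces an isomorphism $\Ga\times X_f\to\SD\cap(X_f\times X)$.
\end{lem}

\begin{proof}
By \cite[Proposition 2.1]{DKo}, two points of $X_f$ on which all invariants agree lie in the same orbit. The map is therefore surjective. Since $s(t*x)=s(x)+tf(x)$, its inverse is $(x,y)\mapsto\big((s(y)-s(x))/f(x),\,x\big)$.
\end{proof}

We use the following form of the connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}. Let $A$ be a complete Noetherian local domain, and let $Y\subseteq\Spec A$ be the zero set of $r$ elements of the maximal ideal. If $Y$ is the union of two closed subsets $Z,Z'\ne Y$, then
\begin{equation}\label{eqn:groth}
\dim(Z\cap Z')\ge\dim A-r-1.
\end{equation}

\begin{thm}\label{thm:lower}
Suppose $X$ is normal. Let $a\in X$ be a point which is not fixed by $\Ga$, and suppose the set $\{y\in X\mid(a,y)\in\SD\}$ has dimension at least $2$ at $a$. Then $a\in P_D$, and
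\[
\ara(\SD)\ge2\dim X-\dim_aP_D-2.
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:slice} shows that $a\in P_D$. Set $d:=\dim X$. Let $A$ and $B$ be the completed local rings of $X\times X$ at $(a,a)$ and of $X$ at $a$. They are domains because $X$ and $X\times X$ are normal. Let $\widehat S$ and $\widehat P$ be the preimages in $\Spec A$ of $\SD$ and $P_D\times X$.

As $a$ is not fixed, there is $g\in\kk[X]$ with $(Dg)(a)\ne0$. The homomorphism $\phi^*\colon A\to B[[t]]$ induced by $\phi$ at $(0,a)$ has $B$ in its image, and it sends $\delta(g)$ to $t$ times a unit. Hence it is surjective. It identifies $\Spec B[[t]]$ with an irreducible closed subset $Z\subseteq\widehat S$ of dimension $d+1$, and
\begin{equation}\label{eqn:ZP}
\dim(Z\cap\widehat P)=\dim_aP_D+1\le d.
\end{equation}

By Lemma \ref{lem:slice}, the variety $\SD\setminus(P_D\times X)$ is normal and of pure dimension $d+1$. Local rings of varieties are excellent. It follows that $\widehat S\setminus\widehat P$ is normal, and that every irreducible component of $\widehat S$ not contained in $\widehat P$ has dimension $d+1$ (see \cite[7.8.3]{EGA}). Therefore $Z$ is a component of $\widehat S$. If $Z'$ is the union of the other components, normality gives $Z\cap Z'\subseteq\widehat P$.

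The equations of $\{a\}\times X$ cut out $\Spec\kk[[t]]$ in $Z$. By hypothesis, they cut out a set of dimension at least $2$ in $\widehat S$. Thus $Z\ne\widehat S$. If $\SD$ is defined by $r$ equations, then \eqref{eqn:groth} and \eqref{eqn:ZP} give
\[
2d-r-1\le\dim(Z\cap Z')\le\dim_aP_D+1.\qedhere
\]
\end{proof}

\begin{eg}
On $X=\kk^5$, take the derivation
\[
D=x^3\frac{\partial}{\partial s}+s\frac{\partial}{\partial t}+t\frac{\partial}{\partial u}+x^2\frac{\partial}{\partial v}
\]
of Daigle and Freudenburg, whose kernel is not finitely generated. By \cite[Example 2.3]{DKo}, the subspace $\V_X(x,s)$ contains $P_D$, all invariants are constant on it, and $\sep(D)\le6$. Theorem \ref{thm:lower} applies at any point of this subspace with $t\ne0$, and gives $\sep(D)\ge10-3-2=5$.\done
\end{eg}

\section{Actions which extend to $\SL_2$}\label{sec:sl2}

In this section, $\SL_2$ acts non-trivially on $X$. Set
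\[
\nu_+(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\nu_-(t):=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
\sigma:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and let $T$ be the torus of matrices $\lambda(\eps):=\operatorname{diag}(\eps,\eps^{-1})$. The additive group acts through $\nu_+$.

Fix an equivariant closed embedding of $X$ into an $\SL_2$-module $V$, and write $x_{(\ell)}$ for the component of $x\in V$ of $T$-weight $\ell$. Let $X^+$ and $X^-$ be the closed subsets of $X$ on which all components of negative, respectively positive, weight vanish. They are exchanged by $\sigma$. The morphism
\[
\rho\colon X^+\to X^T,\qquad\rho(x):=x_{(0)}=\lim_{\eps\to0}\lambda(\eps)x,
\]
is $\Ga$-invariant. Define
\begin{align*}
C&:=\{(x,y)\in X^+\times X^+\mid\rho(y)=\rho(x)\},\\
C_\sigma&:=\{(x,y)\in X^+\times X^+\mid\rho(y)=\sigma\rho(x)\}.
\end{align*}
The next lemma is essentially due to Dufresne and Kraft, who also carry some of their results over to $\SL_2$-varieties in \cite{DKr}.

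\begin{lem}\label{lem:rough}
We have $P_D\subseteq X^+$ and $\SD=\GD\cup C\cup C_\sigma$.
\end{lem}

\begin{proof}
For $X=V$, \cite[Theorem 6.1]{DKr} states that $P_D=X^+$, and that all invariants agree on $x,y\in X^+$ if and only if $\rho(y)\in\{\rho(x),\sigma\rho(x)\}$. With Lemma \ref{lem:slice}, this proves the claim for $V$. In general, the restriction $\kk[V]\to\kk[X]$ is a split surjection of $\SL_2$-modules. It therefore maps the $\Ga$-invariants onto the $\Ga$-invariants. It also maps the plinth ideal into the plinth ideal, and the claim for $X$ follows.
\end{proof}

For representations, the following is \cite[Lemma 7.6]{DKr}, where Luna's slice theorem is used as well.

\begin{prop}\label{prop:closure}
We have $\overline{\GD}\subseteq\GD\cup C_\sigma$, with equality if $X$ is smooth.
\end{prop}

\begin{proof}
Take the closure of $\{(t,x,t*x)\}$ in $\mathbb P^1\times X\times X$, and let $\Gamma_\infty$ be its fibre over $\infty$. As $\mathbb P^1$ is complete, $\overline{\GD}=\GD\cup\Gamma_\infty$. For $\eps=1/t$, we have
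\[
\nu_+(t)=\nu_-(\eps)\,\lambda(\eps)^{-1}\,\sigma\,\nu_-(\eps).
\]
Thus $y=t*x$ is equivalent to $x'=\lambda(\eps)y'$, where $x':=\sigma\nu_-(\eps)x$ and $y':=\nu_-(-\eps)y$. This substitution is an automorphism of $\mathbb A^1\times X\times X$. Hence $(x,y)\in\Gamma_\infty$ if and only if $(0,\sigma x,y)$ lies in the closure of
\[
\Lambda:=\{(\eps,x',y')\mid\eps\ne0,\ x'=\lambda(\eps)y'\}.
\]
On $\overline\Lambda$, we have $x'_{(\ell)}=\eps^\ell y'_{(\ell)}$ for $\ell\ge0$, and $y'_{(\ell)}=\eps^{-\ell}x'_{(\ell)}$ for $\ell\le0$. Every point $(0,x',y')\in\overline\Lambda$ therefore satisfies
\begin{equation}\label{eqn:limit}
x'\in X^-,\qquad y'\in X^+,\qquad x'_{(0)}=y'_{(0)}.
\end{equation}
For $(x',y')=(\sigma x,y)$, these conditions say precisely that $(x,y)\in C_\sigma$. This proves the inclusion.

Now let $X$ be smooth, and let $x',y'$ satisfy \eqref{eqn:limit}. We must show that $(0,x',y')\in\overline\Lambda$. Set $z:=\rho(y')$ and $W:=T_zX$. By Luna's slice theorem \cite{Lu} for $T$ at the smooth fixed point $z$, there are a $T$-stable affine open neighbourhood $\Omega$ of $z$ and an equivariant morphism $\psi\colon\Omega\to W$ with $\psi(z)=0$, such that $\Omega/\!\!/T\to W/\!\!/T$ is \'etale and
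\[
\Omega\cong(\Omega/\!\!/T)\times_{W/\!\!/T}W.
\]
The $T$-orbits of $x'$ and $y'$ have $z$ in their closure. So $x'$ and $y'$ lie in $\Omega$, and have the same image $\bar z$ in $\Omega/\!\!/T$ as $z$. Moreover, $\psi(x')$ involves only negative weights and $\psi(y')$ only positive weights. Hence
\[
\xi(\eps):=\psi(y')+\lambda(\eps)^{-1}\psi(x')\quad\text{and}\quad\lambda(\eps)\xi(\eps)=\lambda(\eps)\psi(y')+\psi(x')
\]
are both polynomial in $\eps$, with values $\psi(y')$ and $\psi(x')$ at $\eps=0$. By \'etaleness, their common image in $W/\!\!/T$ lifts to a $\kk[[\eps]]$-point $\zeta$ of $\Omega/\!\!/T$ through $\bar z$. Then
\[
\big(\eps,\ (\zeta,\lambda(\eps)\xi(\eps)),\ (\zeta,\xi(\eps))\big)
\]
is a $\kk[[\eps]]$-point of $\mathbb A^1\times\Omega\times\Omega$. Its generic point lies in $\Lambda$, and its special point is $(0,x',y')$.
\end{proof}

Suppose $X$ is smooth, and let $F$ be a connected component of $X^T$. Let $r_F$ be the number of positive weights of $T_zX$ for $z\in F$, counted with multiplicity. By the theorem of Bia\l ynicki-Birula \cite{BB}, $F$ is smooth and $\rho^{-1}(F)\to F$ is a locally trivial fibration with fibre $\mathbb A^{r_F}$. Thus $C$ is the disjoint union of the irreducible closed sets
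\[
C_F:=\rho^{-1}(F)\times_F\rho^{-1}(F).
\]

\begin{thm}\label{thm:components}
Let $X$ be a smooth irreducible affine variety with a non-trivial action of $\SL_2$.
\begin{itemize}
\item[(a)] The irreducible components of $\SD$ are:
\begin{itemize}
\item[$\bullet$] $\overline{\GD}$, of dimension $\dim X+1$;
\item[$\bullet$] the sets $C_F$, of dimension $\dim F+2r_F$, for which $r_F\ge2$ and $\sigma$ does not fix $F$ pointwise.
\end{itemize}
\item[(b)] If $r_F\ge2$ and $\Ga$ acts non-trivially on $\rho^{-1}(F)$, then
\[
\ara(\SD)\ge2\dim X-\dim F-r_F-2.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:rough} and Proposition \ref{prop:closure}, $\SD$ is the union of $\overline{\GD}$ and the sets $C_F$. If $\overline{\GD}$ were contained in some $C_F$, we would have $X=X^+$, and hence also $X=X^-$. Then $T$ would act trivially, and so would $\SL_2$. It thus remains to decide when $C_F\subseteq\overline{\GD}$.

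If $\sigma$ fixes $F$ pointwise, then $C_F\subseteq C_\sigma\subseteq\overline{\GD}$. Otherwise, $F^\circ:=\{z\in F\mid\sigma z\ne z\}$ is open and dense in $F$. The part of $C_F$ over $F^\circ$ is dense in $C_F$ and disjoint from $C_\sigma$. By Proposition \ref{prop:closure}, we have $C_F\subseteq\overline{\GD}$ if and only if this part lies in $\GD$, that is, if and only if $\rho^{-1}(z)$ is a single $\Ga$-orbit for each $z\in F^\circ$. A point of $V$ fixed by $T$ and $\Ga$ is fixed by $\SL_2$, so no $z\in F^\circ$ is fixed by $\Ga$. Its orbit is therefore a closed curve in $\rho^{-1}(z)\cong\mathbb A^{r_F}$. So $r_F\ge1$, and the orbit is the whole fibre exactly when $r_F=1$.

(b) Take $a\in\rho^{-1}(F)$ not fixed by $\Ga$. By Lemma \ref{lem:rough}, the invariants are constant on $\rho^{-1}(\rho(a))\cong\mathbb A^{r_F}$, and $\dim_aP_D\le\dim_aX^+=\dim F+r_F$. Now apply Theorem \ref{thm:lower}.
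\end{proof}

For a representation, $X^T$ is a vector space, and (a) is the theorem of Dufresne and Kraft. For $V_{2m}$, the space $X^T$ is a line on which $\sigma$ acts by $(-1)^m$, and $r_F=m$. This accounts for the second component of dimension $2m+1$ found by Dufresne and Kohls for odd $m\ge3$.

\begin{eg}
Let $X$ be the conjugacy class of an $m\times m$ matrix with $m\ge3$ distinct eigenvalues. Let $\SL_2$ act by conjugation through its irreducible representation of dimension $m$. Then $X^T$ consists of $m!$ diagonal matrices, and $\sigma$ reverses the order of their entries. Each of these points has $r_F=\binom m2\ge2$. Hence $\SD$ has $m!+1$ irreducible components.\done
\end{eg}

Every representation of $\Ga$ is a direct sum of basic ones, and so extends to $\SL_2$.

\begin{cor}\label{cor:reps}
Let $X=V_{n_1}\oplus\dots\oplus V_{n_r}$ be a non-trivial representation of $\Ga$. Set $d:=\dim X$ and $q:=\sum_i\lceil n_i/2\rceil$. Then $\ara(\SD)\ge d+q-2$ if some $n_i\ge2$, and $\ara(\SD)\ge d+q-3$ otherwise.
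\end{cor}

\begin{proof}
The component $\overline{\GD}$ has codimension $d-1$, so Krull's height theorem settles the case $q=1$. Let $q\ge2$. The space $F=X^T$ has dimension $d-2q$, and $r_F=q$. If $n_i\ge2$, then a nonzero vector of weight $n_i-2$ in $V_{n_i}$ lies in $X^+$ and is not fixed by $\Ga$. Theorem \ref{thm:components}(b) gives the first bound.

Suppose all $n_i\le1$. Then $X=\kk^q\times\kk^q\times\kk^{d-2q}$, with $t*(a,b,c)=(a,b+ta,c)$. By Lemma \ref{lem:rough}, $\SD$ is defined by the $d-q$ linear equations $a=a'$, $c=c'$, and by the $2\times2$ minors of the generic $2\times q$ matrix with rows $a$ and $b'-b$. In characteristic zero, local cohomology with support in this ideal of minors is nonzero in degree $2q-3$ \cite{BS}. By the K\"unneth formula, local cohomology with support in $\SD$ is nonzero in degree $(d-q)+(2q-3)$. This gives the second bound.
\end{proof}

\section{The basic actions}\label{sec:basic}

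For $n\ge1$, the basic action on $V_n$ is given by the derivation
\[
D_n=x_0\frac{\partial}{\partial x_1}+\dots+x_{n-1}\frac{\partial}{\partial x_n}
\]
of $\kk[V_n]=\kk[x_0,\dots,x_n]$. Set
\[
\mu:=\left\lfloor\frac{n-1}{2}\right\rfloor,\qquad N:=n+\mu=\left\lfloor\frac{3n-1}{2}\right\rfloor.
\]
For these actions, the bound of Corollary \ref{cor:reps} is attained. The constructions which show this are collected in the next proposition, which we prove in Section \ref{sec:proof}.

\begin{prop}\label{prop:main}\leavevmode
\begin{itemize}
\item[(a)] If $n\le6$, there is a separating set of $N$ invariants.
\item[(b)] If $n\ge7$, there is a separating set of $N+1$ invariants.
\item[(c)] If $n\ge7$, then $\SDn$ is the zero set of $N$ polynomials.
\end{itemize}
\end{prop}

\begin{thm}\label{thm:main}
Let $n\ge1$ and $N=\lfloor(3n-1)/2\rfloor$.
\begin{itemize}
\item[(a)] The least number of equations defining $\SDn$ as a subset of $V_n\times V_n$ is $N$.
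\item[(b)] The least size of a separating set for $V_n$ is $N$ or $N+1$. For $n\le6$, it is $N$.
\end{itemize}
\end{thm}

\begin{proof}
For $n\ge2$, Corollary \ref{cor:reps} with $d=n+1$ and $q=\mu+1$ gives
\[
\sep(D_n)\ge\ara(\SDn)\ge N.
\]
For $n=1$, this is clear. Proposition \ref{prop:main} supplies the upper bounds.
\end{proof}

For example, a smallest separating set has $7$ elements for $V_5$ and $8$ elements for $V_6$. The separating sets of \cite{EK} have $16$ and $20$ elements, and the rings of invariants need $23$ and $26$ generators.

\begin{cor}
Every separating algebra for $V_n$ needs at least $\lfloor(n-1)/2\rfloor$ more generators than the dimension $n$ of the ring of invariants. There is a polynomial separating algebra if and only if $n\le2$, and one with at most $n+1$ generators if and only if $n\le4$.
\end{cor}

\begin{proof}
Generators of a separating algebra form a separating set, so this follows from Theorem \ref{thm:main}(b).
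\end{proof}

We do not know whether the bounds of Corollary \ref{cor:reps} are attained for all decomposable representations with $q\ge2$.

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

We work with slight variants of the invariants in \cite{EK}. Define
\begin{align*}
f_k&:=\sum_{i=0}^{2k}(-1)^ix_ix_{2k-i}&&(0\le2k\le n),\\
s_k&:=\sum_{i=0}^{2k+1}(-1)^i(2k+1-i)\,x_ix_{2k+1-i}&&(0\le k\le\mu).
\end{align*}
Direct computation gives $D_nf_k=0$ and $D_ns_k=f_k$. For $0\le k\le\mu$ and $0\le j\le n$, set
\[
g_{k,j}:=\sum_{l=0}^{j}\frac{(-s_k)^l}{l!}\,f_k^{\,n+1-l}\,x_{j-l},\qquad u_k:=g_{k,k}.
\]
The sum $D_ng_{k,j}$ telescopes to zero. So $g_{k,j}$ is an invariant. It is divisible by $f_k$, and homogeneous of odd degree $2n+3$.

Set $P:=\V_{V_n}(x_0,\dots,x_\mu)$ and, for $0\le i\le\mu$,
\[
Y_i:=\{a\in V_n\mid a_0=\dots=a_{i-1}=0,\ a_i\ne0,\ a_{i+1}=0\}.
\]
If $a_i$ is the first nonzero coordinate of $a$, then $(t*a)_{i+1}=a_{i+1}+ta_i$. Hence every orbit outside $P$ meets some $Y_i$.

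We say that a polynomial is \emph{below $x_j$ on $Y_i$} if its restriction to $Y_i$ involves only variables $x_l$ with $l<j$. We say that it \emph{solves for $x_j$ on $Y_i$} if it is the sum of such a polynomial and a term $\alpha x_i^ex_j$ with $\alpha\in\kk\setminus\{0\}$. Suppose $h$ solves for $x_j$ on $Y_i$, where $j\ge i+2$. If $a,b\in Y_i$ satisfy $h(a)=h(b)$ and $a_l=b_l$ for all $l<j$, then $a_j=b_j$.

The diagonals along which we sum are indexed by the sets
\[
K_c:=\{k\mid0\le k\le\mu,\ \ 2k+2\le c\le n+k\}.
\]
Note that $i\in K_{i+j}$ whenever $0\le i\le\mu$ and $i+2\le j\le n$.

\begin{lem}\label{lem:triangle}
Let $0\le i,k\le\mu$.
\begin{itemize}
\item[(a)] The invariants $f_k$ and $g_{k,j}$ vanish on $P$. If $k<i$, they vanish on $Y_i$.
\item[(b)] On $Y_i$, we have $f_i=\pm x_i^2$ and $g_{i,j}=\pm x_i^{2n+2}x_j$. In particular, $u_i=\pm x_i^{2n+3}$.
\item[(c)] If $k>i$, the restriction of $g_{k,j}$ to $Y_i$ involves only variables $x_l$ with $l\le\max\{j,\,2k+1-i\}$. In particular, if also $k\in K_c$, then $u_k$ and $g_{k,c-k}$ are below $x_{c-i}$ on $Y_i$.
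\item[(d)] If $c$ is even and $2i+2\le c\le n$, then $f_{c/2}$ solves for $x_{c-i}$ on $Y_i$.
\end{itemize}
\end{lem}

\begin{proof}
Each monomial of $f_k$ contains a variable of index at most $k$, which gives (a). On $Y_i$, we have $f_i=(-1)^ix_i^2$ and $s_i=(-1)^ix_ix_{i+1}=0$, which gives (b). A monomial $x_lx_{l'}$ which is nonzero on $Y_i$ has $l,l'\ge i$. So on $Y_i$, the polynomials $f_k$ and $s_k$ involve only indices at most $2k+1-i$, and (c) follows. For the same reason, $f_{c/2}-2(-1)^ix_ix_{c-i}$ is below $x_{c-i}$ on $Y_i$ in the situation of (d).
\end{proof}

By \cite[Proposition 3.1]{EK}, the restrictions of the invariants to $P$ form the algebra
\begin{equation}\label{eqn:onP}
\begin{cases}
\kk&\text{if $n$ is odd},\\
\kk[x_{n/2}^2]&\text{if }n\equiv2\pmod4,\\
\kk[x_{n/2}^2,x_{n/2}^3]&\text{if }4\mid n.
\end{cases}
\end{equation}

\begin{lem}\label{lem:reduce}
Let $Z\supseteq\SDn$ be a $\Ga\times\Ga$-stable subset of $V_n\times V_n$ on which $\delta(x_0)$ and all $\delta(f_k)$ vanish. Then $Z=\SDn$, provided that the following hold for all $(a,b)\in Z$:
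\begin{itemize}
\item[(i)] if $a,b\in Y_i$ and $b_i=\pm a_i$, then $a=b$;
\item[(ii)] if $4\mid n$ and $a,b\in P$, then $a_{n/2}^3=b_{n/2}^3$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(a,b)\in Z$. By Lemma \ref{lem:triangle}, the common zero set of $f_0,\dots,f_\mu$ is $P$, and $f_i$ is the first of these invariants which does not vanish at a point of $Y_i$. After moving $a$ and $b$ in their orbits, we may thus assume that they lie in the same $Y_i$, or both in $P$. In the first case, $f_i$ gives $b_i=\pm a_i$, and (i) applies. In the second case, we use \eqref{eqn:onP}, (ii), and the equality $f_{n/2}=\pm x_{n/2}^2$ on $P$ for even $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
In each part, the equations lie in $\kk[V_n]^{D_n}\otimes\kk[V_n]^{D_n}$, vanish on $\SDn$, and include $\delta(x_0)$ and $\delta(f_k)$ for $1\le k\le n/2$. It therefore suffices to check conditions (i) and (ii) of Lemma \ref{lem:reduce} for their zero set.

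\medskip\noindent
(a) We use the classical cubic invariants
\begin{align*}
w_1&:=x_1^3-3x_0x_1x_2+3x_0^2x_3,\\
w_2&:=2x_2^3-6x_1x_2x_3+9x_0x_3^2+6x_1^2x_4-12x_0x_2x_4.
\end{align*}
For $2\le c\le N$, set
\[
h_c:=\begin{cases}
f_{c/2}&\text{if $c$ is even and }c\le n,\\
w_1&\text{if }c=3,\\
w_2&\text{if }c=5\text{ and }n=4,\\
w_2+g_{0,5}&\text{if }c=5\text{ and }n\ge5,\\
\sum_{k\in K_c}g_{k,c-k}&\text{otherwise}.
\end{cases}
\]
We claim that $x_0,h_2,\dots,h_N$ is a separating set. Condition (ii) concerns only $n=4$, where $h_5=2x_2^3$ on $P$.

Let $a,b\in Y_i$ be as in (i), so that $i\le\mu\le2$. We have $a_i=b_i$: for $i=0$, this is given by $x_0$, and for $i=1,2$, the invariant $h_{2i+1}$ is a nonzero multiple of $x_i^3$ on $Y_i$. Also $a_{i+1}=b_{i+1}=0$. For $i+2\le j\le n$, the invariant $h_{i+j}$ solves for $x_j$ on $Y_i$. This can be read off from $w_1$, $w_2$ and $g_{0,5}$ when $(i,j)$ is $(0,3)$, $(0,5)$ or $(1,4)$, and it follows from Lemma \ref{lem:triangle} in all other cases. By induction on $j$, we obtain $a=b$.

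\medskip
From now on, $n\ge7$, so that $\mu\ge3$. If $4\nmid n$, set $w:=0$. If $4\mid n$, use \eqref{eqn:onP} to choose an invariant $w$ which restricts to $x_{n/2}^3$ on $P$. The ring of invariants is graded both by degree and by the sum of the indices. We may therefore assume that $w$ is a linear combination of monomials $x_\alpha x_\beta x_\gamma$ with $\alpha+\beta+\gamma=3n/2$. On $Y_\mu$, only indices at most $3n/2-2\mu=n/2+2<n$ can then occur. So in all cases,
\begin{equation}\label{eqn:w}
w\text{ is below }x_n\text{ on }Y_\mu.
\end{equation}

\noindent
(b) The plan is to recover a point of $Y_i$, $i\ge1$, in three steps. Even invariants give $x_i,\dots,x_{n-1}$ up to a common sign, the next invariant gives the sign, and the one after it gives $x_n$. For $2\le c\le n$, set
\[
h_c:=\begin{cases}
f_{c/2}&\text{if $c$ is even},\\
\sum_{k\in K_c}u_k\,g_{k,c-k}&\text{if $c$ is odd}.
\end{cases}
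\]
For $1\le l\le\mu$, set
\[
p_l:=\sum_{k=l+1}^{\mu}u_k\,g_{k,n+l-k},\qquad h_{n+l}:=g_{l-1,n}+u_l+p_l,
\]
and finally set $h_{N+1}:=g_{\mu,n}+w$. The polynomials $h_2,\dots,h_n$ and $p_l$ are even, that is, unchanged under $a\mapsto-a$. Since $2\mu+2\le n+1$, every index $k$ occurring in $p_l$ belongs to $K_{n+l}$.

We claim that $x_0,h_2,\dots,h_{N+1}$ is a separating set. On $P$, we have $h_{N+1}=w$, which gives (ii). Let $a,b\in Y_i$ be as in (i). If $i=0$, then $a_0=b_0$, and by Lemma \ref{lem:triangle}, $h_j$ solves for $x_j$ on $Y_0$ for $2\le j\le n$. Hence $a=b$. Assume now that $i\ge1$, and write $b_i=\eta a_i$ with $\eta=\pm1$.

First let $i+2\le j\le n-1$. If $i+j=n+l$ with $l\ge1$, then $l<i$, so $h_{n+l}=p_l$ on $Y_i$, and $p_l$ contains the term $u_ig_{i,j}$. Thus, whether or not $i+j\le n$, the restriction of $h_{i+j}$ to $Y_i$ is even, and it solves for $x_j$ by Lemma \ref{lem:triangle}. These invariants take the same values at the points $\eta a$ and $b$ of $Y_i$. Induction on $j$ gives
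\[
b_j=\eta a_j\quad\text{for all }j<n.
\]

Next, we have $h_{n+i}=u_i+p_i$ on $Y_i$. The polynomial $p_i$ is even, and it is below $x_n$ on $Y_i$ by Lemma \ref{lem:triangle}(c). Hence $p_i(a)=p_i(b)$, and so $u_i(a)=u_i(b)$. As $u_i=\pm x_i^{2n+3}$ on $Y_i$, it follows that $\eta=1$.

It remains to see that $h_{n+i+1}$ solves for $x_n$ on $Y_i$. For $i=\mu$, this follows from Lemma \ref{lem:triangle}(b) and \eqref{eqn:w}. For $i<\mu$, we have
\[
h_{n+i+1}=g_{i,n}+u_{i+1}+p_{i+1}.
\]
The last two terms are built from invariants $g_{k,j}$ with $i<k\le\mu$ and $j\le n-1$. Since $i\ge1$, we also have $2k+1-i\le2\mu\le n-1$. By Lemma \ref{lem:triangle}(c), both terms are below $x_n$ on $Y_i$. Therefore $a_n=b_n$, and $a=b$.

\medskip\noindent
(c) The equations need no longer be of the form $\delta(h)$, and so one equation can test a sign and a coordinate at once. Set
\[
\theta_{k,j}:=(u_k\otimes1+1\otimes u_k)\,\delta(g_{k,j})+\delta(u_k).
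\]
For $a,b\in Y_i$, Lemma \ref{lem:triangle}(b) gives $u_i(a)\ne0$ and
\begin{equation}\label{eqn:theta}
\theta_{i,j}(a,b)=\begin{cases}
2u_i(a)&\text{if }b_i=-a_i,\\
2u_i(a)\big(g_{i,j}(a)-g_{i,j}(b)\big)&\text{if }b_i=a_i.
\end{cases}
\end{equation}
For $2\le c\le N$, define
\[
E_c:=\begin{cases}
\delta(f_{c/2})&\text{if $c$ is even and }c\le n,\\
\theta_{\mu,n}+\delta(w)&\text{if }c=N,\\
\sum_{k\in K_c}\theta_{k,c-k}&\text{otherwise}.
\end{cases}
\]
We claim that the $N$ polynomials $\delta(x_0),E_2,\dots,E_N$ define $\SDn$. On $P\times P$, we have $E_N=\delta(w)$, which gives (ii).

Let $a,b\in Y_i$ be as in (i). We first show that $a_i=b_i$, which is clear for $i=0$. For $i\ge1$, take $c:=\min\{2i+3,\,n+1\}$. Then $c<N$, and $c$ is odd or larger than $n$, so $E_c$ is of the third type. Moreover, $2i+2\le c\le n+i$ and $c<2i+4$, so $i$ is the largest element of $K_c$. By Lemma \ref{lem:triangle}(a), we have $\theta_{i,c-i}(a,b)=E_c(a,b)=0$, and \eqref{eqn:theta} excludes $b_i=-a_i$.

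Now let $i+2\le j\le n$, suppose that $a_l=b_l$ for all $l<j$, and take $c:=i+j$. If $E_c=\delta(f_{c/2})$, then $a_j=b_j$ by Lemma \ref{lem:triangle}(d). Otherwise, the terms $\theta_{k,c-k}$ of $E_c$ with $k\ne i$ vanish at $(a,b)$, by parts (a) and (c) of the same lemma. The term $\delta(w)$ occurs only for $i=\mu$ and $j=n$, where it vanishes at $(a,b)$ by \eqref{eqn:w}. Hence $\theta_{i,j}(a,b)=0$. By \eqref{eqn:theta} and Lemma \ref{lem:triangle}(b), this means that $a_j=b_j$. By induction on $j$, we conclude that $a=b$.
\end{proof}

\end{document}
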